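\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\p{\partial}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{{\cal F}}
\def\res{\mathop{\rm res}}
\def\Li{{\rm Li}}

\begin{document}

\centerline{\large\bf When is a low-energy effective action a Whitham $\tau$-function?}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}

\bigskip

We give a necessary and sufficient condition for an $N=2$ prepotential to be
a Whitham $\tau$-function. We verify it for all algebraic integrable systems
on cotangent bundles and on symplectic tori, and for all members of smooth
scale-invariant families. Any prescribed chiral operators then become
derivatives in Whitham times. No Lax pair or spectral curve is assumed.
In every rank $g\geq 2$ there is an explicit prepotential which is not
a Whitham $\tau$-function.

\bigskip

\bigskip

Seiberg-Witten theory \cite{SW} expresses the low-energy effective action of
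an $N=2$ gauge theory through the periods of a family of abelian varieties.
In the familiar examples this action is also a quasiclassical
$\tau$-function \cite{GKMMM}. Morozov's review \cite{Mor} asks for an
{\it a priori} reason, and proposes as a hypothesis that the property is
general. The purpose of these notes is to find its exact range. Supersymmetry
alone turns out not to be enough. A sufficient reason is that the
Hamiltonians are polynomial in momenta, and under a smoothness assumption
this follows from scale invariance in the ultraviolet.

\bigskip

{\bf 1. What is to be proved?}

The hypothesis of \cite{GKMMM,Mor} has three parts:

- The prepotential is the logarithm of a Whitham $\tau$-function.

- The action variables are flat coordinates of the hierarchy.

- Insertions of chiral operators are derivatives in Whitham times.

The existing results known to us start from a given family of curves:

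- The first two parts are known for Toda and Calogero-type spectral curves
\cite{GKMMM,early}. The third is known for the Casimirs of classical gauge
groups \cite{RG,Tak} and in the extended theory of \cite{MN}.

- Residue formulas for prepotentials are known for quiver theories, for
Hitchin systems and for curves in a foliated symplectic surface
\cite{GM,KS}.

- Hurtubise and Markman \cite{HM} recover a symplectic surface, or an
analogue of it, from a system of Jacobians or Pryms. They assume that the
symplectic form has rank two on the family of curves.

- Gaiotto \cite{Ga} argued on physical grounds that the vacua of a surface
defect with one parameter form a Seiberg-Witten curve. Our criterion is
modelled on this idea.

We start from the geometry of vacua only. An {\it algebraic integrable
system} \cite{DW} is a smooth projective morphism $X\to M$, where $X$ has a
symplectic form $\sigma$ and the fibres $X_u$ are Lagrangian abelian
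varieties (with no chosen origin). We take $M$ to be an affine open subset of
$\C^g$. Three classes of systems will be considered.

{\bf (A)} There are a smooth irreducible affine variety $V$ of dimension $g$,
regular Hamiltonians $H:T^*V\to\C^g$ and a symplectic morphism
$\iota:H^{-1}(M)\to X$ over $M$, with $H^{-1}(M)\neq\emptyset$.

{\bf (B)} The same holds with $T^*V$ replaced by $(\C^*)^{2g}$, with the form
$\sum d\log p_i\wedge d\log q_i$.

{\bf (C)} $X$ is an open subset of an irreducible member of a
scale-invariant family. The precise conditions are in Section 5.

Class (A) consists of the algebraically completely integrable particle
systems that are polynomial in momenta. The map $\iota$ need not be
injective, so Weyl group quotients are allowed. Class (B) is the relativistic
version, typical of five dimensions. Class (C) describes superconformal
theories with their mass and relevant deformations. It needs no Lagrangian,
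and the scaling dimensions may be fractional.

Theorem 1 below is the criterion. Theorem 2 proves all three parts of the
hypothesis for (A), (B) and (C). Theorem 3 gives the counterexample.

\bigskip

{\bf 2. What is a Whitham $\tau$-function? \cite{Kr,Du}}

Let $F(a_1,\dots,a_g)$ be holomorphic in a ball, with
${\rm Im}\,F_{ij}>0$, and put $a_D^i=\p F/\p a_i$. Let $\Gamma$ be the lattice
with basis $\alpha_i,\beta^i$, and let $Z(\alpha_i)=a_i$, $Z(\beta^i)=a_D^i$.
Dividing the cotangent bundle of the ball by $dZ(\Gamma)$ gives a family
$X_F$ of abelian varieties, with $\sigma=\sum da_i\wedge dz^i$.

Conversely, take an algebraic integrable system and a polarization, regarded
as an element of $\Lambda^2H_1(X_u,\mathbb Q)$. Choose a lattice
$\Gamma\supset H_1(X_u,\Z)$ and a basis in which the polarization is a positive
multiple of $\sum\alpha_i\wedge\beta^i$. Then the action variables define a
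prepotential $F$, and locally $X$ maps to $X_F$ by a symplectic isogeny
\cite{DW}.

Now take a holomorphic family ${\cal C}$ of compact connected Riemann surfaces
of genus $G\geq1$, with canonical cycles $A_I,B_I$. Let $dE$ be a closed
meromorphic 1-form on the total space, not identically zero on any fibre.
The function $E$ may be multivalued.

Call a point {\it rigid} if near it $dE=h(\zeta)d\zeta$ for some fibre
coordinate $\zeta$, with $h$ independent of the base. We require the poles of
$dE$ to be rigid. Near a generic point of the base the zeros $P_\alpha$ of $dE$
on the fibres have constant multiplicities, and locally
$E=z^{k_\alpha}+E_\alpha$. Either $E_\alpha$ is constant and the zero is rigid,
or $dE_\alpha\neq0$ and we call the zero {\it moving}. All other points are
rigid. We shall freely shrink the base to a small ball around a generic point.

There are $G$ times $t_I$, and any finite number of times $T_j$ attached to
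rigid marked points $\zeta=0$. We write $t_\mu$ for any of them. Each time has
a functional on differentials:
$$
\langle t_I,\Omega\rangle=\oint_{B_I}\Omega,\qquad
\langle T_j,\Omega\rangle=\res_{\zeta=0}\zeta^{-j}\Omega,\quad j\geq1 .
$$
Let $W$ be the Bergman bidifferential with zero $A$-periods, and put
$\Omega_\mu=\frac1{2\pi i}\langle t_\mu,W\rangle$. In particular
$\Omega_I=\omega_I$ are the normalized holomorphic differentials.

A solution of the Whitham hierarchy is a family over a polydisc with
coordinates $t_\mu$ that satisfies the first equation in
\begin{equation}\label{Wh}
\p_\mu\Omega_\nu=\p_\nu\Omega_\mu,\qquad
\p_\mu\p_\nu\F=\langle t_\mu,\Omega_\nu\rangle .
\end{equation}
Here and below $\p$ is taken at constant $E$. The second equation defines
$\F=\log\tau$ up to an affine function. This is Krichever's hierarchy on
orbits with a global differential $dE$, which is the version used in
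Seiberg-Witten theory.

\medskip

{\bf Definition.} $F$ {\it is a Whitham $\tau$-function of index} $e\in\Z_{>0}$
if there are a solution of (\ref{Wh}) and an affine embedding $a\mapsto t(a)$,
with constant $T_j$, with two properties. First, up to additive constants,
\begin{equation}\label{per}
t_I=\sum_i\ell_{Ii}a_i,\qquad
\frac{\p\F}{\p t_I}=\sum_i(\ell'_{Ii}a_D^i+\ell''_{Ii}a_i)
\end{equation}
for integer matrices $\ell,\ell',\ell''$. Second, $\F(t(a))-eF(a)$ is a
polynomial of degree at most two with integer Hessian.

\medskip

Thus all periods are central charges, and the $\tau$-function is $eF$ up to a
shift of theta angles. By (\ref{per}), the Hessian of $\F(t(a))$ is
$\ell^T\ell'F''+\ell^T\ell''$. Taking imaginary parts, we see that the second
property is equivalent to $\ell^T\ell'=e\cdot 1$. The matrix $\ell^T\ell''$ is
then symmetric.

Three standard formulas will be needed. Let $z$ be a fibre coordinate,
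let a prime denote $\p/\p z$, and let $\delta_\mu$ denote a derivative at
constant $z$. Then
\begin{equation}\label{var}
\p_\mu(w\,dz)=\Big(\delta_\mu w-\big(w\,\delta_\mu E/E'\big)'\Big)dz .
\end{equation}
Comparing principal parts and $A$-periods gives the Rauch formula
\begin{equation}\label{Rauch}
\p_\mu\Omega(p)=\sum_{\rm non\mbox{-}rigid\ zeros}\res_{\tilde p}
\frac{\delta_\mu E(\tilde p)\,\Omega(\tilde p)\,W(\tilde p,p)}{dE(\tilde p)} .
\end{equation}
It holds for $\Omega=\Omega_\nu$, and for $\Omega=W(\cdot,p_1)$ with $p_1$ held
at constant $E$.

Finally, write $\Omega_\mu=w_\mu dz$ near a non-rigid zero. By (\ref{Wh}) and
(\ref{var}), the function $(w_\nu\delta_\mu E-w_\mu\delta_\nu E)/E'$ has no
pole. Since the $\omega_I$ have no common zero, we can choose $\nu$ with
$w_\nu\neq0$. Hence on any affine subspace of times, with coordinates $a_i$,
every moving zero satisfies
\begin{equation}\label{char}
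dE_\alpha=\kappa_\alpha\sum_i w_i(P_\alpha)\,da_i
\end{equation}
for some function $\kappa_\alpha$. Here $w_i\,dz=\sum_\mu(\p t_\mu/\p a_i)\Omega_\mu$.

\bigskip

{\bf 3. Which prepotentials are $\tau$-functions?}

A {\it Lagrangian pencil} consists of a family $({\cal C},dE)$ over the
$a$-ball and a fibre-preserving holomorphic map $\psi:{\cal C}\to X_F$ such that
$$
dE\wedge\psi^*\sigma=0 .
$$
So the level sets of $E$ form a one-parameter family of Lagrangian
multisections. The pencil has {\it class} $e$ if
$\psi_*(\sum A_I\wedge B_I)=e\sum\alpha_i\wedge\beta^i$. It is {\it regular} if,
at each moving zero of $dE$, the restriction of $\psi$ to the fibre is an
immersion.

\medskip

{\bf Theorem 1.} {\it $F$ is a Whitham $\tau$-function of index $e$ on some
ball if and only if $X_F$ has a regular Lagrangian pencil of class $e$ over
some ball. The solution of (\ref{Wh}) can then be made to include any finite
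set of times $T_j$.}

\medskip

{\it Necessity.} Restrict the family to $t(a)$, and put
$\omega_i=\sum_I\ell_{Ii}\omega_I$. Define
$$
\rho(A_I)=\sum_i\ell_{Ii}\alpha_i,\qquad
\rho(B_I)=\sum_i(\ell'_{Ii}\beta^i+\ell''_{Ii}\alpha_i).
$$
By (\ref{Wh}) and (\ref{per}), $\oint_\gamma\omega_i=\p_iZ(\rho\gamma)$.
Integrate $\omega_i$ from a base point held at constant $E$. The integrals
$z^i$ define a map $\psi$ to $X_F$ with $\psi_*=\rho$.

The class is $e$, because $\ell^T\ell'=e$ and $\ell^T\ell''$ is symmetric.
By (\ref{Wh}), $\p_iz^j=\p_jz^i$, so the level sets of $E$ are Lagrangian.
By (\ref{char}), some $\omega_i$ is non-zero at each moving zero, so the pencil
is regular.

\medskip

{\it Sufficiency.} We use Krichever's hodograph method with jumps \cite{Kr}.
The regluing of discs is close to that in \cite{KS}.

{\it Step 1: the choice of cycles.} The coefficients of $\beta^1,\dots,\beta^g$
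in $\psi_*\gamma$ define $g$ classes in $H^1(C,\Z)$. Their cup products vanish,
since the class of the pencil has no $\beta\wedge\beta$ terms. Extend their span
to a Lagrangian subspace, and take for $A_I$ an integral basis of its
annihilator. Then $\psi_*$ has the form $\rho$ above, with $\ell^T\ell'=e$.

{\it Step 2: the differential $dS$ over the $a$-ball.} Let $\omega_i$ be the
restriction of $\psi^*dz^i$ to the fibres. Near a moving zero, $E$ is a
submersion on the total space, and the closed form $\psi^*\sigma$ is divisible by
$dE$. So $\psi^*\sigma=dQ_\alpha\wedge dE$ for a holomorphic function $Q_\alpha$,
and $\p_i(Q_\alpha dE)=\omega_i$. At $P_\alpha$ this reads
$\omega_i=-Q'_\alpha\,\p_iE_\alpha\,dz$. Regularity therefore gives
\begin{equation}\label{nondeg}
Q_\alpha'(P_\alpha)\neq0 .
\end{equation}

Remove small discs $D_\alpha$ around the moving zeros. The rest, $C^{\rm out}$,
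consists of rigid points, so transport at constant $E$ makes it independent of
$a$. On it $\psi^*\sigma=\sum da_i\wedge\omega_i$, and closedness gives
$\p_i\omega_j=\p_j\omega_i$. Hence
$$
\eta=\int_{a^0}^a\sum_i\omega_i\,da_i
$$
is a holomorphic differential on $C^{\rm out}$, with periods
$\oint_\gamma\eta=Z(\psi_*\gamma)+{\rm const}$. Near $\p D_\alpha$ the difference
$J_\alpha=Q_\alpha dE-\eta$ does not depend on $a$. Its period is zero, because
$\eta=0$ at $a^0$.

{\it Step 3: the other times.} In $D_\alpha$, with $k=k_\alpha$, put
$$
E=E_\alpha(a^0)+z^k+c_{\alpha,k-2}z^{k-2}+\dots+c_{\alpha,0},
$$
and glue this disc to $C^{\rm out}$ by matching $E$. We get a family $C(c)$ with
$N=\sum(k_\alpha-1)$ parameters. The pencil is obtained from it by setting
$c_{\alpha,0}=E_\alpha(a)-E_\alpha(a^0)$ and the other $c$ equal to zero.

On $C(c)$ there is a unique piecewise holomorphic differential $dS(c,t)$ with
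jumps $J_\alpha$, with $A$-periods $t_I$, and with the principal parts of
$\sum T_j\Omega_j$. It is given by a Cauchy integral and is holomorphic in
$(c,t)$. In $D_\alpha$ write $dS=s\,dz$ and divide with remainder:
$$
s=QE'+R_\alpha,\qquad \deg R_\alpha\leq k_\alpha-2 .
$$
We impose the $N$ equations $R_\alpha=0$. By Step 2 they hold on the pencil,
with $t_I=\oint_{A_I}\eta$ and $T=0$.

At any solution, (\ref{var}) shows that a variation of $dS$ at constant $E$
equals $(\delta s-(Q\,\delta E)')dz$ in $D_\alpha$. It is thus holomorphic in the
discs, and it has no jumps.

Vary only $c$. Then this variation has no poles and no $A$-periods, so it
vanishes. Therefore $\delta s=(Q\,\delta E)'$, which gives
$$
\delta R_\alpha\equiv Q'\,\delta E \pmod{E'} .
$$
By (\ref{nondeg}), $\delta c\mapsto\delta R$ is invertible at $a^0$. The
implicit function theorem gives a unique solution $c(t)$, and it contains the
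pencil.

Along this solution $\p_\mu dS$ has the poles and $A$-periods of $\Omega_\mu$,
and no other singularities. So $\p_\mu dS=\Omega_\mu$. This proves (\ref{Wh}),
and we may take
\begin{equation}\label{first}
\p_\mu\F=\langle t_\mu,dS\rangle .
\end{equation}
On the pencil, the periods of $\eta$ give (\ref{per}), with $\ell^T\ell'=e$ by
Step 1. $\square$

\bigskip

{\bf 4. Curves from the Hamilton-Jacobi equation.}

We say that a cubic form {\it splits} if it is a sum of two forms in
complementary non-empty sets of linear coordinates. This is what happens
for a theory made of decoupled sectors.

\medskip

{\bf Theorem 2.} {\it Let $X$ belong to class (A), (B) or (C), and let
$O_1,\dots,O_r$ be any polynomials in the moduli $u$. Near a generic point of
$M$ there is a polarization whose prepotential $F$ is a Whitham
$\tau$-function. The times $T_1,\dots,T_r$ at one marked point satisfy
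\begin{equation}\label{ops}
\frac{\p\F}{\p T_j}\Big|_{t=t(a)}=O_j(u).
\end{equation}
If $X$ comes with a polarization whose cubic form $F_{ijk}$ does not split at
the point considered, then that polarization can be used. In cases (A) and (C),
$dS=Q\,dE$ with $E$ and $Q$ meromorphic functions.}

\medskip

We prove (A) and (B) here. Section 5 reduces (C) to (A). By enlarging the list
we may assume that $u_1,\dots,u_g$ are among the $O_j$.

\medskip

{\it Case (A).} Choose $f_0\in\C[V]$ such that the graph of $df_0$ meets a
smooth level set of $H$ transversally at some point over $M$. This is possible
because regular functions on $V$ have arbitrary 2-jets. Consider the equation
\begin{equation}\label{HJ}
-\frac{\p f}{\p E}\equiv\sum_{j=1}^rE^{j-1}\,O_j\big(H(q,d_qf)\big)\pmod{E^r}.
\end{equation}
(A Hamilton-Jacobi description of chiral deformations, in the space of periods,
appears in \cite{LNS}.) For $f=\sum E^jf_j$, equation (\ref{HJ}) determines
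$f_1,\dots,f_r\in\C[V]$ recursively. The next coefficient is free, and we use it
to control infinity.

Let ${\cal P}\subset\C[V]$ be a finite-dimensional subspace that contains
$f_0,\dots,f_r$ and generates $\C[V]$. Write its elements as $\sum s_k\phi_k$, and
define
$$
\Psi:V\times{\cal P}\to\C^g\times{\cal P},\qquad
\Psi(q,f)=\big(H(q,df(q)),f\big).
$$

{\bf Lemma.} {\it There is a dense open set ${\cal P}^\circ\subset{\cal P}$ such
that $\Psi$ is finite over $M\times{\cal P}^\circ$.}

\medskip

The point is that the set of bad $f$ does not depend on $u$.

{\it Proof.} By the choice of $f_0$, the map $\Psi$ is \'etale somewhere. Let
$Y$ be the normalization of $M\times{\cal P}$ in the function field of
$V\times{\cal P}$. Since $X\to M$ is proper, the rational map
$(q,f)\mapsto\iota(q,df(q))$ from $Y$ to $X$ is defined in codimension one.
So the pull-back of $\sigma$, which equals
$$
\sum_k ds_k\wedge d\phi_k ,
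$$
has no polar divisor on $Y$.

Let $\Delta\subset Y$ be a prime divisor that dominates ${\cal P}$. Near a
general point of $\Delta$, complete the $s_k$ to local coordinates, one of
which is an equation $w$ of $\Delta$. The coefficient of $ds_k\wedge dw$ in our
form is $\p\phi_k/\p w$. Hence $\phi_k$ has no pole along $\Delta$.

Thus the finitely many polar divisors of the $\phi_k$ lie over a proper closed
subset of ${\cal P}$. Over an affine open set ${\cal P}^\circ$ that avoids it,
the $\phi_k$ are regular on $Y$. They are therefore integral over
$\C[M\times{\cal P}^\circ]$. They generate $\C[V]$, so $\Psi$ is finite there.
$\square$

\medskip

Now put $f=\sum_{j\leq r}E^jf_j+E^{r+1}h$, where $h\in{\cal P}$ is chosen so that
$f|_{E=1}\in{\cal P}^\circ$. Then $f\in{\cal P}^\circ$ for all $E$ outside a finite
set $\Sigma$. The Seiberg-Witten curve and differential are
\begin{equation}\label{curve}
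H\big(q,d_qf(q,E)\big)=u,\qquad dS=Q\,dE,\qquad Q=-\frac{\p f}{\p E}.
\end{equation}
For generic $u$ this is a smooth curve in $V\times\C$. By the choice of $f_0$, it
has a point $P$ with $E=0$ at which $E$ is a local coordinate. Let $C_u$ be the
smooth compactification of the component through $P$. Over a generic ball the
$C_u$ form a holomorphic family, and $\psi(q,E)=\iota(q,d_qf)$ extends to it.
We check the conditions of Theorem 1.

- The pull-back of $p\,dq$ is $df+Q\,dE$. So $\psi^*\sigma=dQ\wedge dE$, the
pencil is Lagrangian, and $\omega_i=\p_iQ\,dE$.

- By the Lemma, the points added in the compactification lie over the fixed set
$\Sigma\cup\{\infty\}$. So every moving zero of $dE$ lies in $V\times\C$. The
tangent vector there has a non-zero $q$-component, and $\iota$ is \'etale because
it is symplectic. Hence the pencil is regular.

- By (\ref{HJ}), near $P$ we have
\begin{equation}\label{Qexp}
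Q=\sum_{j=1}^rO_j(u)E^{j-1}+O(E^r).
\end{equation}
The $u_i$ are among the $O_j$, so the $\omega_i$ are linearly independent on $C_u$.

- Let $\chi=\psi_*(\sum A_I\wedge B_I)$. As a form on $H^1(X_u)$ it is
$\chi(\theta,\theta')=\int_{C_u}\psi^*\theta\wedge\psi^*\theta'$. It is flat and
integral, and it vanishes on $H^{1,0}$. By the previous item
$i\chi(\theta,\bar\theta)>0$ for $0\neq\theta\in H^{1,0}$. So $\chi$ is a
polarization, and with respect to it the pencil has some class $e>0$.

Theorem 1 now applies, with marked point $P$ and $\zeta=E$. In its proof we can
take $Q_\alpha=Q$, and then $\eta=Q\,dE-(Q\,dE)|_{a^0}$. Adding the fixed
differential $(Q\,dE)|_{a^0}$ on $C^{\rm out}$ removes the jumps for all times, so
$dS$ is meromorphic. This shifts the $t_I$ by constants and $\F$ by an affine
function. Formula (\ref{ops}) follows from (\ref{first}) and (\ref{Qexp}).

\medskip

{\it Case (B).} The group $Sp(2g,\Z)$ is Zariski dense in $Sp(2g,\C)$. So after a
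monomial symplectic change of variables and a rescaling of $p$, the subtorus
$p=1$ meets a smooth level set transversally at some point over $M$. For a
finite list of monomials $x_k=q^{\nu_k}$, with repetitions allowed, put
$$
f=\sum_k\Li_2(s_kx_k),\qquad
p_i=\exp\Big(q_i\frac{\p f}{\p q_i}\Big)=\prod_k(1-s_kx_k)^{-\nu_{ki}} .
$$
Let ${\cal P}$ be the space of the $s_k$. Replace $V\times{\cal P}$ by the affine
variety on which all $s_kx_k\neq1$. The map $\Psi$ is \'etale at some point with
$s=0$, and the pull-back of $\sigma$ is
$$
\sum_k d\log(1-s_kx_k)\wedge d\log s_k .
$$
The proof of the Lemma shows that $1-s_kx_k$ has neither a zero nor a pole along
any divisor that dominates ${\cal P}$. Include all $q_i^{\pm1}$ in the list. Where
$s_k\neq0$, the functions $(1-s_kx_k)^{\pm1}$ then generate the coordinate ring
over the functions of $s$. So the Lemma holds again.

For $j\geq1$ we have $\Li_2(cE^jx)=cE^jx+O(E^{j+1})$. The correction required by
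(\ref{HJ}) at each order is a Laurent polynomial in $q$. We can therefore solve
(\ref{HJ}) order by order, by appending terms with $s_k=c_kE^{j_k}$. Then append the
monomials $q_i^{\pm1}$ with $s_k=0$, and add $E^{r+1}h_k$ to every $s_k$, with
generic constants $h_k$.

The four checks above are unchanged. The function $Q$ now contains logarithms,
but it is single-valued near $P$. So (\ref{first}) and (\ref{Qexp}) give
(\ref{ops}), after a linear function of the $T_j$ is added to $\F$.

\medskip

{\it The polarization.} Let $\chi_0$ be a given polarization, and write
$\chi=\chi_0(L\,\cdot,\cdot)$. The operator $L$ is rational, flat and
$\chi_0$-self-adjoint. It preserves $H^{1,0}$ and is Hermitian there, so it is
diagonalizable with constant real eigenvalues.

The cubic form of $\chi_0$ is $F_{ijk}=\pm\chi_0(\nabla_idz^j,dz^k)$, where $\nabla$
is the Gauss-Manin connection. Since $L$ commutes with $\nabla$, this form vanishes
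when two of its arguments lie in different eigenspaces. If it does not split,
$L$ is a scalar, and $\chi$ is a positive multiple of $\chi_0$. $\square$

\bigskip

{\bf 5. Scale invariance.}

The following is a version of the usual axioms for a superconformal geometry
with its deformations; compare \cite{Ce}. A {\it scale-invariant family} is an
irreducible normal quasi-projective variety ${\cal X}$ of dimension $2g+b$ with a
$\C^*$-action, together with these data:

- An equivariant map $(m,H):{\cal X}\to\C^b\times\C^g$, whose fibre over the origin
has dimension $g$. The couplings $m$ and the moduli $H$ have positive weights.

- A closed 2-form $\sigma$ along the fibres of $m$, of weight $n>0$, defined where
$m$ is smooth.

- A fixed point $o$ at which $m$ is smooth and $\sigma$ is non-degenerate, and at
which no local coordinate has negative weight.

The last condition is automatic when $(m,H)$ is proper and $m$ is smooth with
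symplectic fibres. Indeed, every orbit then has a limit as the scale goes to
zero, and we take $o$ in the fixed locus of the open Bia{\l}ynicki-Birula cell
\cite{BB}. Singularities away from $o$ are allowed.

Class (C) consists of the irreducible fibres $m=m^0$ on which $H$ is generically
an algebraic integrable system.

\medskip

{\bf Proposition 1.} {\it Every system of class (C) belongs to class (A).}

\medskip

For $n=1$ and $b=0$ this is the familiar fact that the open cell is a cotangent
bundle; see \cite{HH}.

{\it Proof.} By Sumihiro's theorem \cite{BB}, $o$ has an invariant affine
neighbourhood ${\rm Spec}\,R$. Shrink it so that $m$ is smooth and $\sigma$ is
non-degenerate on it. The graded domain $R$ embeds in its completion at $o$, so it
has no negative weights. Let $V_0={\rm Spec}\,R_0$ be the fixed locus, and let
$d=\dim V_0$.

After localizing $R_0$, lift a homogeneous basis of $R_+/R_+^2$ that contains the
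$m$'s. The lifts generate $R$ over $R_0$, and by dimension they generate it freely.
The Poisson bracket is $\C[m]$-linear and has weight $-n$. At $o$ it pairs weight
$w$ with weight $n-w$. So the generators other than the $m$'s have weights at most
$n$, and exactly $d$ of them have weight $n$.

Suppose one of them, $x$, has weight $w<n$. There is a generator $\xi$ of weight
$n-w$ such that $\{\xi,x\}\in R_0$ is non-zero at $o$. Elements of $R_0$ commute with
everything of weight less than $n$. So we can localize and rescale $\xi$ to get
$\{\xi,x\}=1$.

The derivations $\{x,\cdot\}$ and $\{\xi,\cdot\}$ commute. They lower the weight, so
they are locally nilpotent. Hence $R=\tilde R[x,\xi]$, where $\tilde R$ is their joint
kernel. This is a graded Poisson algebra isomorphic to $R/(x,\xi)$, so the step can
be repeated. We end with
$$
R=R_0[m,\,p_1,\dots,p_d][x_1,\xi_1,\dots,x_{g-d},\xi_{g-d}],
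$$
where the $p_i$ have weight $n$.

Choose \'etale coordinates $y_i$ on $V_0$, and normalize the $p_i$ so that
$\{p_i,y_j\}=\delta_{ij}$. By the Jacobi identity, $\{p_i,p_j\}$ does not depend on
$p$. So at $m=m^0$,
$$
\sigma=d\Big(\sum p_i\,dy_i+\sum\xi_k\,dx_k\Big)+\beta ,
$$
where $\beta$ is a closed 2-form on $V_0$. It remains to remove $\beta$.

Consider the map $(m,H,{\rm pr}):{\rm Spec}\,R\to\C^b\times\C^g\times V_0$. The central
fibre of $(m,H)$ has dimension $g$. After shrinking $V_0$, the fibre of our map through
each point of $V_0$ therefore has dimension at most $g-d$. The locus where this bound
holds is open and invariant, and every point flows to $V_0$. So the bound holds
everywhere.

It follows that a generic Liouville torus at $m=m^0$ dominates $V_0$. Choose in it a
subvariety that is finite and \'etale over an open subset of $V_0$. The form $\sigma$
vanishes on this subvariety. Taking the trace down to $V_0$ shows that $\beta$ is the
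differential of a regular 1-form on that open subset.

Absorb this 1-form into the $p_i$. We obtain an open subset of the fibre $m=m^0$ that
is symplectically isomorphic to $T^*(V_0\times\C^{g-d})$, and $H$ is regular on it.
$\square$

This completes the proof of Theorem 2.

\bigskip

{\bf 6. Correlation functions and WDVV equations.}

Let $\theta$ be a theta function of $C_u$ with even characteristic and
$\theta(0)\neq0$, and let $\Pi$ be the corresponding Szeg\H o kernel. Fay's identity
\cite[Cor.~2.12]{Fay} states that
$$
W(p,\tilde p)=\Pi(p,\tilde p)^2-\sum_{I,J}\omega_I(p)\,\omega_J(\tilde p)\,
\p^2_{IJ}\log\theta(0).
$$
Put ${\cal O}_j=\p\F/\p T_j$. By (\ref{ops}), this extends the operator $O_j$ to all
times. By (\ref{Wh}), $\p{\cal O}_j/\p t_I=\res_PE^{-j}\omega_I$, and therefore
\begin{equation}\label{contact}
2\pi i\,\frac{\p^2\F}{\p T_j\p T_l}
=\res_P\res_P\frac{\Pi(p,\tilde p)^2}{E(p)^jE(\tilde p)^l}
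-\sum_{I,J}\frac{\p{\cal O}_j}{\p t_I}\frac{\p{\cal O}_l}{\p t_J}\,
\p^2_{IJ}\log\theta(0).
\end{equation}
This has the shape of the Toda-chain formula of \cite{RG,Mor}, and it now holds for
every system of Theorem 2 and all chiral operators. The contact terms depend on the
choice of the curve, whose genus may exceed $g$. We do not claim that they agree
with those of any particular regularization of Donaldson theory.

The review \cite{Mor} also expects the generalized WDVV equations \cite{MMM}. They
hold once enough times are included.

\medskip

{\bf Proposition 2.} {\it Let $F$ be a Whitham $\tau$-function of index $e$. Suppose
that $\sum_kF_{ijk}v^k=0$ implies $v=0$. Then, near a generic point and up to a
quadratic polynomial, $eF$ is the restriction to an affine subspace of a function
$\F$ of $N\geq g$ variables that satisfies
$$
\F_\mu\F_\kappa^{-1}\F_\nu=\F_\nu\F_\kappa^{-1}\F_\mu,\qquad
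(\F_\mu)_{\nu\lambda}=\p_\mu\p_\nu\p_\lambda\F .
$$
Here $\F_\kappa$ is any invertible linear combination of the matrices $\F_\mu$.}

\medskip

{\it Proof.} The argument is the standard one \cite{Kr,Du,MMM}, applied to the
solution built in Section 3. Let ${\cal A}$ be the direct sum over $\alpha$ of the
algebras of holomorphic functions on $D_\alpha$ modulo $E'$. It has dimension $N$.
Put $v_\mu=\Omega_\mu/dQ\in{\cal A}$. From $\Omega_\mu=\p_\mu(Q\,dE)$ we get
$\delta_\mu E=-v_\mu$ in ${\cal A}$. Then (\ref{Rauch}) gives
$$
\p_\mu\p_\nu\p_\lambda\F
=-2\pi i\sum\res\frac{\Omega_\mu\Omega_\nu\Omega_\lambda}{dE\,dQ}
=\epsilon(v_\mu v_\nu v_\lambda),\qquad
\epsilon(v)=-2\pi i\sum\res\frac{v\,Q'^2dz}{E'} .
$$
By (\ref{nondeg}), the pairing $\epsilon(vv')$ is non-degenerate.

The assumption on $F_{ijk}$ makes the $g$ elements that correspond to the $a_i$
independent. By Riemann-Roch, the $v_\mu$ span ${\cal A}$ once enough $T_j$ are
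included. Choose an $N$-dimensional affine subspace of times that contains $t(a)$
and on which $\p_\mu\mapsto v_\mu$ is bijective. There $\F_\mu$ is the matrix of the
pairing composed with multiplication by $v_\mu$. The equations follow because
${\cal A}$ is commutative. $\square$

\bigskip

{\bf 7. An effective action which is not a $\tau$-function.}

For $g=1$ every $F$ is a Whitham $\tau$-function. In Theorem 1 take ${\cal C}=X_F$,
with $E$ the Weierstrass function. For higher rank there is an obstruction.

\medskip

{\bf Theorem 3.} {\it Restrict $\F$, for any solution of (\ref{Wh}), to any affine
subspace of times. The partial derivatives of order at most $n$ of the restriction
generate a field of transcendence degree $O(n)$ over $\C$. Consequently, for $g\geq2$
and small $\varepsilon\neq0$, the prepotential
\begin{equation}\label{counter}
F=\frac i2\sum_{k=1}^ga_k^2+\varepsilon\sum_{l=1}^\infty\frac{a_1^{\,l}}{l^{\,a_2}},
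\qquad |a|<\frac12,
\end{equation}
is not a Whitham $\tau$-function on any ball. This remains true if condition
(\ref{per}) is dropped.}

\medskip

{\it Proof.} Let $a_i$ be coordinates on the subspace, and let $\Omega_i$ be the
corresponding combinations of the $\Omega_\mu$. Work near a generic point. At each
moving zero use the coordinate $z$ in which $E=z^{k_\alpha}+E_\alpha$. Let $K$ be the
field of functions of $a$ generated over $\C$ by the Taylor coefficients, at these
zeros, of the $\Omega_i$ and of the regular part of $W$.

The field $K$ has finite transcendence degree. To see this, write the curves as plane
curves in $(x,y)$ with coefficients meromorphic in $a$. Then $dE/dx$, $\Omega_i/dx$ and
$W/(dx\,d\tilde x)$ are rational functions, with finitely many further coefficients.
The positions of the zeros, the expansions of $z$ and all generators of $K$ are
algebraic over the field generated by these coefficients.

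By (\ref{var}) and (\ref{Rauch}), the $a_i$-derivative of each generator of $K$ is a
$K$-linear combination of the $\p_iE_\alpha$. The same is then true for every element of
$K$. By (\ref{Wh}) and (\ref{Rauch}), the third derivatives of $\F$ are also such
combinations.

After a generic linear change of the $a_i$ we have $\p_1E_\alpha\neq0$ for all moving
zeros. Then (\ref{char}) gives
$$
\p_iE_\alpha=b_{\alpha i}\,\p_1E_\alpha,\qquad b_{\alpha i}\in K .
$$
Let $K_n$ be generated over $K$ by the $\p_1^kE_\alpha$ with $1\leq k\leq n$. We have
$\p_iK\subset K_1$, and hence $\p_1K_n\subset K_{n+1}$. The identity
$\p_i\p_1^kE_\alpha=\p_1^k(b_{\alpha i}\p_1E_\alpha)$ now shows that
$\p_iK_n\subset K_{n+1}$ for all $i$.

So all derivatives of $\F$ of orders $3$ to $n+2$ lie in $K_n$. Its transcendence degree
exceeds that of $K$ by at most $n$ times the number of moving zeros. This proves the
first claim.

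Ostrowski \cite{Os}, answering a question of Hilbert, proved that $\sum_lx^l/l^s$, as a
function of $x$ and $s$, satisfies no non-trivial algebraic partial differential equation.
So the derivatives of (\ref{counter}) in $a_1,a_2$ of orders $3$ to $n$ are algebraically
independent on every ball. Their number grows like $n^2/2$, which contradicts the first
claim. Finally, ${\rm Im}\,F_{ij}>0$ for small $\varepsilon$, so $F$ is a legitimate
prepotential. $\square$

\bigskip

{\bf 8. What remains open?}

- The function (\ref{counter}) is a local $N=2$ effective action, and we do not claim
that it has an ultraviolet completion. Theorem 3 concerns the hierarchy with a global
$dE$, as defined in Section 2.

- We do not know whether every algebraic integrable system has a regular Lagrangian
pencil. In particular, Theorem 2 does not cover scale-invariant geometries that are
singular along the whole attracting fixed locus, unless they belong to (A) or (B).

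- Everything above starts from the Seiberg-Witten geometry. Deriving that geometry from
the functional integral is a separate problem.

\end{document}
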